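\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\sys}{sys}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title{The Maximal Systole Is Almost Monotone in the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Let \(s(g)\) be the largest systole of a closed hyperbolic surface of genus \(g\).
    It is an open question whether \(s(g + 1) > s(g)\),
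    and Akrout and Muetzel showed that \(s(g + 1) > s(g) / 2\).
    We replace the factor \(1 / 2\) by the asymptotically optimal factor \(1\).
    Namely, \(s(g + 1) \ge s(g) - C \sqrt{\log g}\) for every \(g\),
    and the loss is at most \(C / \delta\) whenever \(s(g) \le (2 - \delta) \log g\).
    Under the latter condition the loss remains bounded when the genus is increased by a small power of \(g\).
    The proof rests on a criterion for lengthening a sparse family of short geodesics while shortening the others only slightly.
    We obtain it from the first variation of length,
    the logarithm of a maximal function,
    and convexity along earthquake paths.
    Exact monotonicity is not decided.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\T_g\) be the Teichm\"uller space of closed oriented hyperbolic surfaces of genus \(g \ge 2\).
An essential simple closed curve \(\gamma\) has a geodesic length function \(l_\gamma \colon \T_g \to \R_{> 0}\),
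and the systole of \(X \in \T_g\) is \(\sys(X) \coloneqq \min_\gamma l_\gamma(X)\).
By Mumford's compactness theorem \cite{Mumford},
the maximum
\[
    s(g) \coloneqq \max_{X \in \T_g} \sys(X)
\]
exists.
Buser--Sarnak \cite{BuserSarnak} proved that there is a constant \(0 < c_0 \le 1\) such that
\begin{equation}\label{eq:BS}
    c_0 \log g \le s(g) \le 2 \log(4 g - 2) \qquad (g \ge 2),
\end{equation}
and that \(s(g) \ge \frac{4}{3} \log g - O(1)\) along a sequence of genera coming from arithmetic surfaces.

Parlier \cite[Question 4.5]{Parlier} asks whether \(s(g + 1) > s(g)\);
the question also appears in \cite{AkroutMuetzel, BMP}.
Coverings do not help,
since a surface of genus \(g \ge 3\) has no unbranched cover of genus \(g + 1\).
By inserting a two-holed torus along a shortest geodesic,
Akrout--Muetzel \cite[Theorem 1.1]{AkroutMuetzel} obtained
\[
    s(g + 1) > \frac{s(g)}{2}.
\]
Katz--Sabourau \cite{KatzSabourau} attached handles to arithmetic surfaces to get an explicit lower bound in every large genus,
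and Cai \cite{Cai} recently proved \(s(g) \ge \log g - 12 \log \log g\) for large \(g\) by a random construction.
All of these bounds allow \(s\) to fall by a fixed multiple of \(\log g\) immediately after an arithmetic genus.

We show that no such fall occurs.
Attaching a handle does create geodesics that are much too short,
but they are few enough to be lengthened again at small cost.
Our first result is a general form of this last step.
Throughout,
\(\D\) is the unit disk with its hyperbolic distance \(d\),
and \(C\) denotes a universal constant whose value may change from line to line.

\begin{thm}\label{thm:criterion}
    Let \(Z \in \T_h\),
    let \(P \subset Z\) be a finite set,
    and let \(\tilde{P} \subset \D\) be its preimage in the universal cover.
    Let \(L > 0\), \(M \ge 1\), \(R \ge 2\) and \(4 \log R \le D \le R\).
    Suppose that the following hold.
    \begin{enumerate}
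        \item[(a)] For all \(z \in \D\) and \(0 \le r \le R + D\),
        at most \(M\) points \(x \in \tilde{P}\) satisfy \(r \le d(x, z) \le r + D\).
        \item[(b)] To each simple closed geodesic \(\gamma\) with \(l_\gamma(Z) < L\) one can assign a point \(p(\gamma) \in P\) at distance at most \(D\) from \(\gamma\),
        in such a way that
        \[
            \sum_{\gamma \colon p(\gamma) = p} e^{(L - l_\gamma(Z)) / 4} \le e^{R - 4 D} \qquad (p \in P).
        \]
    \end{enumerate}
    Then \(s(h) \ge L - C M L / D\).
\end{thm}

\begin{thm}\label{thm:genus}
    For every \(g \ge 2\),
    \begin{equation}\label{eq:one-handle}
        s(g + 1) \ge s(g) - \frac{C \log g}{\max\{\sqrt{\log g},\ 2 \log g - s(g)\}}.
    \end{equation}
    Moreover,
    for all integers \(g \ge 2\), \(k \ge 1\) and all \(0 < \delta \le 1\),
    \begin{equation}\label{eq:many-handles}
        s(g + k) \ge \min\left\{s(g),\ 2 \log \frac{g}{k} - \delta \log g\right\} - \frac{C}{\delta^2}.
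    \end{equation}
\end{thm}

\begin{cor}\label{cor:monotone}
    We have \(s(g + 1) \ge s(g) - C \sqrt{\log g}\) for every \(g \ge 2\),
    and
    \[
        \liminf_{g \to \infty} \frac{s(g + 1)}{s(g)} = 1.
    \]
    If \(\limsup_{g \to \infty} s(g) / \log g < 2\),
    then there are \(\epsilon > 0\) and \(A > 0\) such that \(s(h) \ge s(g) - A\) whenever \(g \le h \le g + g^\epsilon\).
\end{cor}

We do not prove or disprove the exact inequality \(s(g + 1) > s(g)\).
By \eqref{eq:one-handle},
however,
it can fail by an amount tending to infinity only along a sequence with \(s(g) / \log g \to 2\).
Along such a sequence the upper bound in \eqref{eq:BS} would be asymptotically attained,
and we know of no example of this.

\section{First Variations of Geodesic Lengths}\label{sec:first-variations}

In this section we construct tangent vectors to Teichm\"uller space from functions on \(\partial \D\).
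We regard these as \(2 \pi\)-periodic functions on \(\R\).
We write \(b_I\) for the average of a function \(b\) over an interval \(I\),
and \(\bar{b}\) for its average over a period.

\begin{dfn}
    Let \(\sigma\) be the geodesic in \(\D\) with endpoints \(e^{i (m - t)}\) and \(e^{i (m + t)}\),
    where \(0 < t \le \pi / 2\).
    Put \(I = [m - t, m + t]\) and \(\tau = t \cot t \in [0, 1]\).
    For a bounded Borel function \(b\) of period \(2 \pi\),
    define
    \begin{equation}\label{eq:Lambda}
        \Lambda_b(\sigma) \coloneqq b(m - t) + b(m + t) - 2 \tau b_I - 2 (1 - \tau) \bar{b}.
    \end{equation}
\end{dfn}

If \(t = \pi / 2\),
then \(\tau = 0\),
so the choice between the two half circles does not matter.
The formula for the angle of parallelism reads \(\sin t = 1 / \cosh d(0, \sigma)\),
and gives
\begin{equation}\label{eq:parallelism}
    e^{- d(0, \sigma)} \le t \le \pi e^{- d(0, \sigma)}.
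\end{equation}

\begin{prp}\label{prp:variation}
    Let \(Z \in \T_h\),
    and fix a universal covering \(\D \to Z\).
    For every real trigonometric polynomial \(b\),
    there exists \(V_b \in T_Z \T_h\) such that
    \[
        dl_\gamma(V_b) = \sum_{\sigma} \Lambda_b(\sigma)
    \]
    for every simple closed geodesic \(\gamma\),
    where \(\sigma\) runs over the lifts of \(\gamma\) to \(\D\).
\end{prp}

\begin{proof}
    For a geodesic \(\sigma\) with endpoints \(\xi\) and \(\eta\),
    put
    \[
        \phi_\sigma(z) = \left(\frac{1}{z - \xi} - \frac{1}{z - \eta}\right)^2.
    \]
    We use Gardiner's formula \cite{Gardiner}.
    It states that the series \(\Theta_\gamma = \sum_\sigma \phi_\sigma \, dz^2\),
    which converges absolutely and locally uniformly,
    satisfies \(dl_\gamma = \frac{2}{\pi} \Theta_\gamma\) under the usual identification of the real cotangent space at \(Z\) with the space \(Q(Z)\) of holomorphic quadratic differentials.

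    Let \(c_j(\phi)\) be the coefficient of \(z^{j - 2}\) in the Taylor series of \(\phi\) at \(0\).
    For \(\xi = e^{i (m - t)}\), \(\eta = e^{i (m + t)}\) and \(j \ge 2\),
    we compute
    \[
        \begin{aligned}
            c_j(\phi_\sigma) &= (j - 1)(\xi^{- j} + \eta^{- j}) - 2 \sum_{a = 1}^{j - 1} \xi^{- a} \eta^{a - j}\\
                             &= 2 e^{- i j m} \left((j - 1) \cos j t - \frac{\sin (j - 1) t}{\sin t}\right)\\
                             &= 2 e^{- i j m} (j \cos j t - \cot t \sin j t) = j \Lambda_{e^{- i j \theta}}(\sigma).
        \end{aligned}
    \]
    Also,
    \(\Lambda_b\) vanishes for \(b = 1\) and \(b = e^{\pm i \theta}\).
    Hence,
    for a real trigonometric polynomial \(b = \sum_j \beta_j e^{- i j \theta}\),
    \[
        \Lambda_b(\sigma) = F(\phi_\sigma), \qquad F(\phi) \coloneqq 2 \operatorname{Re} \sum_{j \ge 2} \frac{\beta_j}{j} c_j(\phi).
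    \]
    The restriction of \(\frac{\pi}{2} F\) to \(Q(Z)\) is a real linear functional on the cotangent space,
    that is,
    a tangent vector \(V_b\).
    As \(F\) involves only finitely many Taylor coefficients,
    \(dl_\gamma(V_b) = F(\Theta_\gamma) = \sum_\sigma F(\phi_\sigma)\).
\end{proof}

We need a function \(b\) that is large at prescribed points while \(\Lambda_b\) stays bounded below.
By \eqref{eq:Lambda},
its average over an interval should not much exceed its infimum there.
Coifman--Rochberg \cite{CoifmanRochberg} showed that logarithms of maximal functions have this property,
and we recall their argument within the next proof.

\begin{lem}\label{lem:boundary-function}
    Let \(R \ge 2\),
    \(\theta_1, \ldots, \theta_N \in \R\) and \(h_1, \ldots, h_N \ge 0\),
    and suppose that \(\sum_a e^{h_a} \le e^R\).
    Then there is a real trigonometric polynomial \(b\) such that,
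    for every geodesic \(\sigma\),
    \begin{align}
        \Lambda_b(\sigma) &\ge - C, \label{eq:lower}\\
        |\Lambda_b(\sigma)| &\le C R e^{2 (R - d(0, \sigma))}, \label{eq:decay}\\
        \Lambda_b(\sigma) &\ge \frac{h_a}{2} - 2 d(0, \sigma) - C \qquad \text{if \(e^{i \theta_a}\) is an endpoint of \(\sigma\).} \label{eq:gain}
    \end{align}
\end{lem}

\begin{proof}
    Put \(n = \lceil e^R \rceil\),
    and let \(E_a\) be the set of real numbers at distance less than \(2 \pi / n\) from \(\theta_a + 2 \pi \Z\).
    The periodic function
    \[
        u = 1 + \sum_a e^{h_a} \mathbf{1}_{E_a}
    \]
    satisfies \(\bar{u} \le 3\) and \(1 \le u \le 1 + e^R\).
    Let \(u^*(x) = \sup_{J \ni x} u_J\) be its maximal function,
    where \(J\) runs over nondegenerate compact intervals,
    and put \(f = \log u^*\).
    Then \(f\) is periodic,
    \(0 \le f \le 2 R\),
    and \(f \ge h_a\) on \(E_a\).

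    Let \(I\) be a compact interval with \(0 < |I| \le 2 \pi\),
    and let \(3 I\) be the concentric interval of three times the length.
    By the weak type \((1, 1)\) inequality for the maximal function,
    the average of \(((u \mathbf{1}_{3 I})^*)^{1 / 2}\) over \(I\) is at most \(C (u_{3 I})^{1 / 2}\).
    An interval \(J\) meeting both \(I\) and the complement of \(3 I\) satisfies \(3 J \supset I\) and \(u_J \le 3 u_{3 J}\).
    Thus the average of \((u^*)^{1 / 2}\) over \(I\) is at most \(C (\sup_{J \supset I} u_J)^{1 / 2}\).
    This supremum is at most \(u^*(x)\) for every \(x \in I\),
    and it is at most \(C / |I|\) because \(\bar{u} \le 3\).
    Jensen's inequality now gives
    \[
        f_I \le \inf_I f + C, \qquad f_I \le \log \frac{1}{|I|} + C.
    \]
    In particular,
    \(\bar{f} \le C\).
    Substituting these bounds into \eqref{eq:Lambda} and using \(f \ge 0\) and \eqref{eq:parallelism},
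    we obtain
    \begin{equation}\label{eq:two-bounds}
        \Lambda_f(\sigma) \ge - C, \qquad \Lambda_f(\sigma) \ge f(m - t) + f(m + t) - 2 d(0, \sigma) - C.
    \end{equation}

    Let \(b\) be the convolution of \(f\) with the Fej\'er kernel,
    that is,
    with the probability measure
    \[
        \frac{\sin^2(n \theta / 2)}{n \sin^2(\theta / 2)} \frac{d\theta}{2 \pi}, \qquad |\theta| \le \pi.
    \]
    It is a trigonometric polynomial of degree less than \(n\) with \(0 \le b \le 2 R\).
    Since \(b\) is an average of translates of \(f\),
    both inequalities in \eqref{eq:two-bounds} hold with \(b\) in place of \(f\).
    This proves \eqref{eq:lower}.
    The density of the above measure is at most \(\pi / (2 n \theta^2)\),
    so the set \(|\theta| \ge 2 \pi / n\) has mass at most \(1 / 2\).
    Hence \(b(\theta_a) \ge h_a / 2\),
    and \eqref{eq:gain} follows.

    Finally,
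    Taylor's formula,
    the estimate \(1 - \tau \le C t^2\),
    and Bernstein's inequality \(\|b''\|_\infty \le n^2 \|b\|_\infty\) give
    \[
        |\Lambda_b(\sigma)| \le |b(m - t) + b(m + t) - 2 b_I| + 2 (1 - \tau) |b_I - \bar{b}| \le C R n^2 t^2.
    \]
    Together with \eqref{eq:parallelism},
    this is \eqref{eq:decay}.
\end{proof}

\section{Earthquake Deformations}

This section contains the proof of Theorem \ref{thm:criterion}.
Convexity of length functions is the basic tool in the study of local maxima of the systole by Schmutz \cite{Schmutz} and Bavard \cite{Bavard}.
We use it to pass from a tangent vector,
however large,
to an actual surface.

\begin{prp}\label{prp:convexity}
    Let \(Z \in \T_h\),
    \(V \in T_Z \T_h\) and \(B \in \R\).
    If \(l_\gamma(Z) + dl_\gamma(V) \ge B\) for every simple closed geodesic \(\gamma\),
    then \(s(h) \ge B\).
\end{prp}

\begin{proof}
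    By Kerckhoff \cite{Kerckhoff1983, Kerckhoff1985},
    every tangent vector at \(Z\) is the initial velocity of a left earthquake path \((Z_t)_{t \ge 0}\),
    and every \(l_\gamma\) is convex along such a path.
    Taking the path with initial velocity \(V\),
    we get \(l_\gamma(Z_1) \ge l_\gamma(Z) + dl_\gamma(V) \ge B\) for all \(\gamma\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
    Write \(l_\gamma = l_\gamma(Z)\).
    Fix \(p \in P\),
    and choose a universal covering \(\D \to Z\) that sends \(0\) to \(p\).
    For each of the finitely many \(\gamma\) with \(p(\gamma) = p\),
    choose a lift at distance at most \(D\) from \(0\) and an endpoint \(e^{i \theta_\gamma}\) of this lift,
    and put
    \[
        h_\gamma = \frac{L - l_\gamma}{4} + 4 D.
    \]
    By (b),
    Lemma \ref{lem:boundary-function} applies to these data.
    Let \(V_p\) be the tangent vector that Proposition \ref{prp:variation} associates with the resulting polynomial,
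    and put \(V = 8 \sum_{p \in P} V_p\).

    Let \(\gamma\) be any simple closed geodesic,
    and define
    \[
        w(r) = \begin{cases}
                   1,               & r \le R + D,\\
                   R e^{2 (R - r)}, & r > R + D.
               \end{cases}
    \]
    By \eqref{eq:lower} and \eqref{eq:decay},
    a lift of \(\gamma\) at distance \(r\) from \(0\) contributes at least \(- C w(r)\) to \(dl_\gamma(V_p)\).
    If \(l_\gamma < L\) and \(p = p(\gamma)\),
    then by \eqref{eq:gain} the chosen lift contributes at least \((L - l_\gamma) / 8 - C\).
    We now fix one lift \(\sigma\) of \(\gamma\),
    with stabilizer \(G\) in the deck group,
    and move the base points instead of the lifts.
    This gives
    \begin{equation}\label{eq:linear-bound}
        l_\gamma + dl_\gamma(V) \ge \max\{l_\gamma, L\} - C \sum_{x \in G \backslash \tilde{P}} w(d(x, \sigma)).
    \end{equation}
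    To estimate the sum,
    note that for every Borel function \(\psi \ge 0\),
    unfolding to a fundamental segment of \(\sigma\) yields
    \begin{equation}\label{eq:unfolding}
        \sum_{x \in G \backslash \tilde{P}} \int_\sigma \psi(d(x, z)) \, ds(z) \le l_\gamma \sup_{z \in \D} \sum_{x \in \tilde{P}} \psi(d(x, z)).
    \end{equation}

    If \(d(x, \sigma) \le R + D\),
    the set of \(z \in \sigma\) with \(R + D \le d(x, z) \le R + 2 D\) has length at least \(D\).
    By (a) and \eqref{eq:unfolding},
    there are at most \(M l_\gamma / D\) orbits of such points \(x\).

    For the other points,
    put \(\psi(r) = w(r)\) for \(r > R + D\) and \(\psi(r) = 0\) otherwise.
    If \(d(x, \sigma) > R + D\),
    then \(w(d(x, \sigma)) \le e^2 \int_\sigma \psi(d(x, z)) \, ds(z)\).
    By (a),
    a ball of radius \(R + 1\) contains at most \(2 M R\) points of \(\tilde{P}\).
    A ball of radius \(j\) is covered by \(C e^j\) unit balls,
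    so a ball of radius \(R + j\) is covered by \(C e^j\) balls of radius \(R + 1\).
    Therefore,
    for every \(z \in \D\),
    \[
        \sum_{x \in \tilde{P}} \psi(d(x, z)) \le \sum_{j \in \Z,\ j > D} C M R e^j \cdot R e^{- 2 (j - 1)} \le C M R^2 e^{- D} \le C M e^{- D / 2} \le \frac{C M}{D}.
    \]

    Thus the sum in \eqref{eq:linear-bound} is at most \(C M l_\gamma / D\),
    and
    \[
        l_\gamma + dl_\gamma(V) \ge \left(1 - \frac{C M}{D}\right) \max\{l_\gamma, L\}.
    \]
    If \(C M \ge D\),
    the theorem is trivial.
    Otherwise,
    Proposition \ref{prp:convexity} applies with \(B = (1 - C M / D) L\).
\end{proof}

\section{Application to the Maximal Systole}

Let \(g \ge 2\) and \(k \ge 1\) be integers,
and suppose that \(L\) and \(D\) satisfy
\begin{equation}\label{eq:parameters}
    1000 \le L \le s(g), \qquad 4 \log L \le D \le \frac{L}{30}, \qquad k e^{L / 2 + 10 D} \le g.
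\end{equation}
Fix \(X \in \T_g\) with \(\sys(X) \ge L\),
and write \(\tilde{X}\) for its universal cover.
We will attach \(k\) handles to \(X\) and verify the hypotheses of Theorem \ref{thm:criterion} for the resulting surface.
We begin by choosing the positions of the handles.

\begin{lem}\label{lem:points}
    There are points \(p_1, q_1, \ldots, p_k, q_k \in X\) with the following properties.
    \begin{enumerate}
        \item[(i)] Any two of them are at distance at least \(L / 2 + D\).
        \item[(ii)] For each \(i\),
        fix a lift \(\tilde{p}\) of \(p_i\).
        Then \(\sum_{\tilde{q}} e^{- d(\tilde{p}, \tilde{q})} \le 4 L / g\),
        where \(\tilde{q}\) runs over the lifts of \(q_i\) with \(d(\tilde{p}, \tilde{q}) \le L + D\).
        \item[(iii)] Every ball of radius \(L / 2\) in \(X\) contains at most \(M_0 \coloneqq C \min\{k, (\log g) / D\}\) of them.
    \end{enumerate}
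\end{lem}

\begin{proof}
    The area of \(X\) is at least \(2 \pi g\),
    and a ball of radius \(r\) has area at most \(\pi e^r\).
    We choose the pairs \((p_i, q_i)\) one at a time.
    Given the earlier pairs,
    condition (i) excludes a fraction at most \(2 k e^{L / 2 + D} / g \le 1 / 4\) of \(X \times X\).
    For fixed \(p_i\),
    the average over \(q_i\) of the sum in (ii) is at most
    \[
        \frac{1}{2 \pi g} \int_0^{L + D} e^{- r} \, 2 \pi \sinh r \, dr \le \frac{L}{g},
    \]
    so (ii) also excludes a fraction at most \(1 / 4\).
    Choose \((p_i, q_i)\) uniformly at random from the remaining set.

    Fix a ball of radius \(L / 2 + 1\).
    Conditionally on the earlier pairs,
    the probability that it contains \(p_i\) or \(q_i\) is at most \(2 e^{L / 2 + 1} / g \le e^{- D} / k\).
    Hence the probability that it meets at least \(m\) pairs is at most \(\binom{k}{m} (e^{- D} / k)^m \le e^{- D m}\).
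    A maximal \(1\)-separated subset of \(X\) has at most \(16 g\) points,
    and every ball of radius \(L / 2\) lies in a ball of radius \(L / 2 + 1\) centered at one of them.
    Let \(m\) be the least integer greater than \(\log(16 g) / D\).
    With positive probability,
    none of these balls meets \(m\) pairs.
    Since \(D \le \log g\),
    we have \(m \le C (\log g) / D\),
    and (iii) follows.
\end{proof}

Let \(S\) be the set of these \(2 k\) points.
Handles are attached at removed disks in \cite{KatzSabourau},
and the Schwarz lemma is used in \cite{BMP} to control lengths after puncturing.
The next two lemmas use both ideas.

\begin{lem}\label{lem:holes}
    There are radii \(0 < \rho_x \le D / 4\),
    \(x \in S\),
    with the following property.
    Let \(\Omega\) be the complement in \(X\) of the closed disks of radius \(\rho_x\) about the points \(x \in S\),
    equipped with its own complete conformal hyperbolic metric,
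    and let \(Y\) be its convex core.
    Then the boundary geodesic \(\beta_x\) of \(Y\) around each \(x \in S\) has length \(D\).
\end{lem}

\begin{proof}
    By the Schwarz--Pick lemma,
    the inclusion \(\Omega \to X\) does not increase lengths.
    The curve \(\beta_x\) is homotopic in \(\Omega\) to a circle about \(x\).
    It therefore lifts to a closed curve in \(\tilde{X}\) that winds once around a disk of radius \(\rho_x\),
    and so its length is at least \(4 \rho_x\).
    In particular,
    the length is at least \(D\) when \(\rho_x = D / 4\).
    On the other hand,
    \(\Omega\) contains the annulus \(\rho_x < d_X(x, \cdot) < 1\).
    If \(\rho_x\) equals a sufficiently small universal constant \(\rho_0\),
    the Schwarz--Pick lemma for this annulus shows that \(\beta_x\) has length at most \(1\).
    Both bounds hold whatever the other radii in \([\rho_0, D / 4]\) are.
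    The lengths depend continuously on the radii,
    because a small change of radii is realized by a quasiconformal map with dilatation close to \(1\).
    The Poincar\'e--Miranda theorem on \([\rho_0, D / 4]^S\) gives the result.
\end{proof}

For a lift \(\tilde{x} \in \tilde{X}\) of \(x \in S\),
let \(\beta_{\tilde{x}}\) be the lift of \(\beta_x\) that winds around \(\tilde{x}\).
It has diameter at most \(D / 2\) and contains \(\tilde{x}\) in its convex hull,
so all of its points are within \(D / 2\) of \(\tilde{x}\).
Let \(B_{\tilde{x}} \subset \tilde{X}\) be the open ball of radius \((L + D) / 2\) about \(\tilde{x}\).
Distinct lifts of points of \(S\) are at distance at least \(L / 2 + D\).
Hence the only lift of a removed disk that meets \(B_{\tilde{x}}\) is the one centered at \(\tilde{x}\).
Its complement \(A_{\tilde{x}}\) in \(B_{\tilde{x}}\) is an annulus lying over \(\Omega\),
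and \(\beta_{\tilde{x}}\) generates the fundamental group of this annulus.
Consequently,
\begin{equation}\label{eq:annulus}
    \text{a path in \(A_{\tilde{x}}\) with both ends on \(\beta_{\tilde{x}}\) is homotopic in \(A_{\tilde{x}}\), with fixed ends, into \(\beta_{\tilde{x}}\).}
\end{equation}

An orthogeodesic of \(Y\) is a geodesic arc perpendicular to \(\partial Y\) at both ends.
Every nontrivial homotopy class of arcs with ends on \(\partial Y\) contains exactly one orthogeodesic \(a\),
and its length \(|a|\) is the least length in the class.

\begin{lem}\label{lem:arcs}
    The surface \(Y\) has the following properties.
    \begin{enumerate}
        \item[(i)] Every simple closed geodesic in its interior has length at least \(L\).
        \item[(ii)] Every orthogeodesic has length at least \(L / 2\).
        If both of its ends lie on the same boundary component,
        it has length at least \(L - D\).
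        \item[(iii)] For each \(i\),
        we have \(\sum_a e^{- |a|} \le 4 L e^D / g\),
        where \(a\) runs over the orthogeodesics from \(\beta_{p_i}\) to \(\beta_{q_i}\) with \(|a| < L\).
    \end{enumerate}
\end{lem}

\begin{proof}
    (i) This is clear if the curve is essential in \(X\).
    Otherwise it bounds a disk in \(X\),
    which contains at least two points of \(S\) because the curve is neither trivial nor peripheral in \(Y\).
    A lift of the curve then encloses two points at distance at least \(L / 2\),
    so its length is at least \(L\).

    (ii) Lift an orthogeodesic \(a\) to a path in \(\tilde{X}\) from \(\beta_{\tilde{x}}\) to \(\beta_{\tilde{y}}\).
    Then
    \begin{equation}\label{eq:arc-comparison}
        d(\tilde{x}, \tilde{y}) \le |a| + D.
    \end{equation}
    If \(\tilde{x} = \tilde{y}\) and \(|a| < L\),
    the lifted path lies in \(A_{\tilde{x}}\),
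    and \eqref{eq:annulus} makes the class of \(a\) trivial,
    which is impossible.
    If \(\tilde{x} \neq \tilde{y}\),
    then \(d(\tilde{x}, \tilde{y}) \ge L / 2 + D\) in all cases,
    and \(d(\tilde{x}, \tilde{y}) \ge L\) when \(x = y\).
    Now apply \eqref{eq:arc-comparison}.

    (iii) Fix a lift \(\tilde{p}\) of \(p_i\).
    Each \(a\) in the sum lifts to a path from \(\beta_{\tilde{p}}\) to \(\beta_{\tilde{q}}\) for some lift \(\tilde{q}\) of \(q_i\).
    By \eqref{eq:arc-comparison} and Lemma \ref{lem:points} (ii),
    it suffices to show that \(\tilde{q}\) determines \(a\).
    Suppose that \(a\) and \(a'\) give the same \(\tilde{q}\).
    The first halves of their lifts lie in \(A_{\tilde{p}}\),
    and the second halves lie in \(A_{\tilde{q}}\).
    The two midpoints lie in \(A_{\tilde{p}} \cap A_{\tilde{q}} = B_{\tilde{p}} \cap B_{\tilde{q}}\),
    which is convex,
    so we may join them by a segment in this set.
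    Apply \eqref{eq:annulus} to the path formed by this segment and the two first halves,
    and then to the path formed by this segment and the two second halves.
    It follows that \(a\) and \(a'\) are homotopic in \(\Omega\),
    hence in \(Y\),
    with ends sliding along \(\partial Y\).
    Thus \(a = a'\).
\end{proof}

\begin{prp}\label{prp:handles}
    Under the assumptions \eqref{eq:parameters},
    \[
        s(g + k) \ge L - C \min\left\{k, \frac{\log g}{D}\right\} \frac{L}{D}.
    \]
\end{prp}

\begin{proof}
    For each \(i\),
    glue \(\beta_{p_i}\) to \(\beta_{q_i}\) with an arbitrary twist.
    We obtain a closed oriented hyperbolic surface \(Z\) of genus \(g + k\) with disjoint simple closed geodesics \(\alpha_1, \ldots, \alpha_k\) of length \(D\).
    Let \(P\) consist of one point on each \(\alpha_i\),
    and put
    \[
        R = \frac{L}{2} - 3 D, \qquad M = 4 M_0.
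    \]
    Then \(4 \log R \le D \le R\).
    It remains to verify (a) and (b) of Theorem \ref{thm:criterion}.

    We start with (a).
    The lifts of the \(\alpha_i\) cut the universal cover of \(Z\) into copies of the universal cover of \(Y\).
    Let \(z\) lie in one closed copy \(\tilde{Y}\),
    and consider the lifts that meet the closed ball of radius \(R + 2 D = L / 2 - D\) about \(z\).
    By Lemma \ref{lem:arcs} (ii),
    they are all boundary lines of \(\tilde{Y}\),
    and no two of them cover the same component \(\beta_x\) of \(\partial Y\).
    Each corresponding point \(x \in S\) is within \(L / 2 - D / 2\) of the image of \(z\) in \(X\).
    By Lemma \ref{lem:points} (iii),
    there are at most \(M_0\) such lines.

    Take one of these lines,
    at distance \(v\) from \(z\),
    and parametrize it by arc length \(t\) from the point nearest to \(z\).
    The distance \(\rho\) from \(z\) to the point with parameter \(t\) satisfies \(\cosh \rho = \cosh v \cosh t\),
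    so \(v + |t| - \log 4 \le \rho \le v + |t|\).
    The condition \(r \le \rho \le r + D\) thus confines \(t\) to two intervals of length less than \(2 D\).
    The points of \(\tilde{P}\) on the line are spaced \(D\) apart,
    so at most four of them satisfy the condition.
    This proves (a).

    We turn to (b).
    By Lemma \ref{lem:arcs} (i) and (ii),
    a simple closed geodesic \(\gamma\) on \(Z\) with \(l_\gamma < L\) either equals some \(\alpha_i\),
    or crosses \(\alpha_1 \cup \cdots \cup \alpha_k\) exactly once,
    at a point of some \(\alpha_i\).
    In both cases let \(p(\gamma)\) be the point of \(P\) on \(\alpha_i\).
    It is within \(D / 2\) of \(\gamma\).

    In the second case,
    cutting \(\gamma\) at \(\alpha_i\) determines an orthogeodesic \(a\) from \(\beta_{p_i}\) to \(\beta_{q_i}\).
    The curve \(\gamma\) is freely homotopic to \(a\) followed by a path along \(\alpha_i\) of some signed length \(t\),
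    and \(a\) determines \(t\) modulo \(D\).
    The geodesic \(\gamma\) passes through the midpoints of these two arcs,
    so the formula for right triangles gives
    \[
        \cosh \frac{l_\gamma}{2} = \cosh \frac{|a|}{2} \cosh \frac{t}{2}.
    \]
    Hence \(|a| \le l_\gamma < L\) and \(|t| < L\),
    and each \(a\) arises from at most \(2 L / D + 1 \le L\) curves \(\gamma\).
    By Lemma \ref{lem:arcs} (iii) and \eqref{eq:parameters},
    for each \(p \in P\),
    \[
        \begin{aligned}
            \sum_{\gamma \colon p(\gamma) = p} e^{(L - l_\gamma) / 4} &\le e^{L / 4} + L \sum_a e^{L - |a|} \le e^{L / 4} + \frac{4 L^2 e^{L + D}}{g}\\
            &\le e^{L / 4} + 4 L^2 e^{L / 2 - 9 D} \le e^{L / 2 - 7 D} = e^{R - 4 D}.
        \end{aligned}
    \]
    In the last inequality each of the two terms is at most half of the right-hand side,
    because \(D \le L / 30\) and \(D \ge 4 \log L\).
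    This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
    After enlarging \(C\),
    both inequalities are trivial for bounded \(g\),
    so we assume that \(g\) is large.

    For \eqref{eq:one-handle},
    put
    \[
        H = \max\{\sqrt{\log g},\ 2 \log g - s(g)\}, \qquad L = 2 \log g - H, \qquad D = \frac{c_0 H}{60}.
    \]
    By \eqref{eq:BS},
    we have \(c_0 \log g \le L \le s(g)\) and \(\sqrt{\log g} \le H \le 2 \log g\).
    Since \(10 D \le H / 2\),
    the conditions \eqref{eq:parameters} hold with \(k = 1\).
    Proposition \ref{prp:handles} gives \(s(g + 1) \ge L - C (\log g) / H\).
    If \(H = 2 \log g - s(g)\),
    then \(L = s(g)\).
    Otherwise \(H = \sqrt{\log g}\),
    and \eqref{eq:BS} gives \(s(g) - L \le H + 3 \le C (\log g) / H\).
    In either case we obtain \eqref{eq:one-handle}.

    For \eqref{eq:many-handles},
    put
    \[
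        L = \min\left\{s(g),\ 2 \log \frac{g}{k} - \delta \log g\right\}, \qquad D = \frac{c_0 \delta \log g}{30}.
    \]
    If \(L \le c_0 \log g\),
    then \(s(g + k) \ge L\) by \eqref{eq:BS}.
    If \(\delta \le 1 / \sqrt{\log g}\),
    then \(L \le 2 / \delta^2\),
    and there is nothing to prove.
    In the remaining case,
    \(c_0 \sqrt{\log g} / 30 \le D \le L / 30\) and \(10 D \le (\delta / 2) \log g\),
    so \eqref{eq:parameters} holds.
    Proposition \ref{prp:handles} yields
    \[
        s(g + k) \ge L - \frac{C L \log g}{D^2} \ge L - \frac{C}{\delta^2}. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
    The first inequality is contained in \eqref{eq:one-handle}.
    With the lower bound in \eqref{eq:BS},
    it shows that the lower limit of \(s(g + 1) / s(g)\) is at least \(1\).
    This lower limit cannot exceed \(1\),
    since \(s\) does not grow exponentially.
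    For the last assertion,
    choose \(0 < \epsilon \le 1\) such that \(s(g) \le (2 - 3 \epsilon) \log g\) for all large \(g\).
    For such \(g\),
    for \(k \le g^\epsilon\) and for \(\delta = \epsilon\),
    the minimum in \eqref{eq:many-handles} equals \(s(g)\).
    The finitely many remaining genera are covered by enlarging \(A\).
\end{proof}

\end{document}
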